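\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\uu}{\mathbin{\smallsmile}}
\newcommand{\dd}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{On Rybnikov's invariant and the Magnus expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

We give a short proof of Rybnikov's theorem \cite[Theorem 12]{Ry2}. It
says that the cup product and an integral form $[\la]$ of the triple
Massey product decide whether an isomorphism of first homology groups
extends to the quotients $G/\gamma_3G$ and $G/\gamma_4G$ of the
fundamental groups. As printed, the theorem can fail when
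$\gamma_2G/\gamma_3G$ has torsion (see the last remark). Theorem
\ref{main} below gives Rybnikov's statement when there is no such torsion
and corrects it when there is. It also drops his assumption on the number
of generators of $G$.

The argument of \cite{Ry2} uses the cobar construction, dimension
subgroups, the Poincar\'e--Birkhoff--Witt theorem and the
$\uu_1$-product. Its last step is left to the reader; compare
\cite[Theorem 2.2]{Ry1}, which uses cohomology with twisted coefficients.
For $G/\gamma_3G$ see also \cite{MS}. Porter and Suciu reprove the
extension criterion, and generalize it to all nilpotent quotients, with
Postnikov towers and the Serre spectral sequence \cite{PS1} and with
integral $1$-minimal models \cite{PS2}. Their criteria are phrased in
terms of maps to the classifying space of a nilpotent quotient.

We need only the Magnus--Witt theorem on free groups in degrees at most
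three. Loops representing a basis of $H_1$ give a presentation
$G/\gamma_4G=F/K$ and a representative of the coset $[\la]$. The Magnus
expansion of one identity shows that $K$ and this representative
determine each other. The main observation is that \emph{every}
representative arises from some choice of loops. Both implications follow
at once, and there is no obstruction class to construct and compare with
$[\la]$.

Several ingredients are known. Rybnikov already uses the defining system
that vanishes on given generators. Proposition \ref{hopf} is a variant of
Hopf's formula (see \cite[\S II.5]{B} and \cite{St}). For the relation
between Massey products and Magnus coefficients see \cite{D,T,P,FS,Ga};
our computation is closest to that of Nosaka \cite{N} for free nilpotent
groups.

Coefficients are integers unless stated otherwise. We write
$(x,y)=xyx^{-1}y^{-1}$, $\gamma_1G=G$, $\gamma_{k+1}G=(\gamma_kG,G)$, and
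$A^\perp$ for the annihilator of $A$.

\section{Defining systems and the invariant $[\la]$}

This section recalls the definitions of \cite{Ry2}. Let $U$ be an arcwise
connected space and $G=\pi_1(U,u)$. Assume that $H_1=H_1(U)$ is free with
basis $h_1,\dots,h_n$, and let $\xi_1,\dots,\xi_n$ be the dual basis of
$H^1$. By universal coefficients, $H^2=\Hom(H_2,\zz)$.

We use singular simplices with all vertices at $u$. Then the
$1$-simplices are loops, and $H^1$ is the group of $1$-cocycles. The
group $G$ is generated by the loops, with a relation
$\sigma_{01}\sigma_{12}=\sigma_{02}$ between the edges of each
$2$-simplex $\sigma$. For $1$-cochains,
$$
d\omega(\sigma)=\omega(\sigma_{01})+\omega(\sigma_{12})-\omega(\sigma_{02}),
\qquad
(\omega\uu\omega')(\sigma)=\omega(\sigma_{01})\,\omega'(\sigma_{12}).
$$
We also write $\mu:C^1\otimes C^1\to C^2$ for the cup product.

Put $T_k=H_1^{\otimes k}$, $L_1=H_1$ and
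$L_{k+1}=[H_1,L_k]\subset T_{k+1}$. Let $\Delta:H_2\to T_2$ be the
comultiplication, which is dual to the cup product, and let
$E=\Delta H_2$. The kernel of the cup product $H^1\otimes H^1\to H^2$ is
$R^2=E^\perp$. Put
$$
Q^3=(R^2\otimes H^1)\cap(H^1\otimes R^2)=(E\otimes H_1+H_1\otimes E)^\perp .
$$
With juxtaposition denoting the pointwise product of cochains, we have
$$
d\,\frac{\xi_i-\xi_i^2}{2}=\xi_i\uu\xi_i,\qquad
d(-\xi_i\xi_j)=\xi_i\uu\xi_j+\xi_j\uu\xi_i .
$$
So $R^2$ contains the group $S$ of symmetric tensors, and
$E\subset S^\perp=L_2$. The group $\bar R^2=R^2/S$ is the annihilator of
$E$ in $\Lambda^2H^1=\Hom(L_2,\zz)$.

\begin{df}
A {\em defining system\/} is a homomorphism $\nu:R^2\to C^1$ such that
$d\nu(r)=\mu(r)$ for all $r\in R^2$ and
\begin{equation}\label{norm}
\nu(\xi_i\otimes\xi_i)=\frac{\xi_i-\xi_i^2}{2},\qquad
\nu(\xi_i\otimes\xi_j+\xi_j\otimes\xi_i)=-\xi_i\xi_j\quad(i\ne j).
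\end{equation}
\end{df}

Defining systems exist because $\bar R^2$ is free, and they form a coset
of $\Hom(\bar R^2,H^1)$.

Let $\bar Q^3$ be the kernel of the wedge product
$H^1\otimes\bar R^2\to\Lambda^3H^1$. It consists of the functionals $t$
on $H_1\otimes L_2$ that vanish on $H_1\otimes E$ and on all elements
$x\otimes[y,z]+y\otimes[z,x]+z\otimes[x,y]$. Write
$\alpha_{ijk}=t(h_i\otimes[h_j,h_k])$ and
$\xi_{ijk}=\xi_i\otimes\xi_j\otimes\xi_k$. Rybnikov lifts $t$ to the
tensor
\begin{multline*}
pt=\sum_{i<j<k}\bigl(\alpha_{jik}(\xi_{ijk}+\xi_{jik})
+\alpha_{kij}(\xi_{ikj}+\xi_{kij})\bigr)\\
+\sum_{i<j}(\alpha_{iij}\xi_{iij}-\alpha_{jij}\xi_{jji}).
\end{multline*}
It is symmetric in the first two factors, and
$\alpha_{ijk}=\alpha_{jik}-\alpha_{kij}$. Hence
\begin{equation}\label{lift}
pt=0\ \text{ on }L_2\otimes H_1,\qquad pt=t\ \text{ on }H_1\otimes L_2 .
\end{equation}
In particular $pt\in Q^3$. We shall use nothing else about $p$.

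The cochain $\mu(\nu\otimes\id+\id\otimes\nu)pt$ is a cocycle, since the
cup product is associative. Let $\la_\nu t\in H^2$ be its class. The
invariant of \cite{Ry2} is
$$
[\la]=\{\la_\nu\mid\nu\text{ is a defining system}\}
\subset\Hom(\bar Q^3,H^2).
$$
Adding $\psi\in\Hom(\bar R^2,H^1)$ to $\nu$ adds the class of
$\mu(\psi\otimes\id+\id\otimes\psi)pt$ to $\la_\nu t$. So $[\la]$ is a
coset of a subgroup that depends only on the basis and on the cup product
in cohomology.

Finally, put $P_2=L_2/E$ and $P_3=L_3/[H_1,E]$.

\begin{pr}\label{sep}
If $P_3$ is free and $x\in L_3$ is annihilated by $p\bar Q^3$, then
$x\in[H_1,E]$.
\end{pr}

\begin{proof}
Let $\ell:L_3\to\zz$ be a functional vanishing on $[H_1,E]$. By the
Jacobi identity, $t(h\otimes e)=\ell([h,e])$ defines an element of
$\bar Q^3$. By \eqref{lift}, $pt$ restricts to $\ell$ on $L_3$. Thus
every functional on $P_3$ kills the class of $x$.
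\end{proof}

\begin{rem}
In \cite{Ry2}, $P_3$ is the image of $L_3$ in
$T_3/(E\otimes H_1+H_1\otimes E)$. This is the same group. Indeed, an
element of $L_3$ with zero image is congruent modulo $[H_1,E]$ to some
$x\in L_3\cap(E\otimes H_1)$. The transposition $(12)$ of tensor factors
negates $x$, while $(13)$ fixes all of $L_3$. Their product has order
three and negates $x$, so $x=0$.
\end{rem}

\section{Markings and the Magnus expansion}

Let $F$ be the free group on $w_1,\dots,w_n$. The Magnus expansion
$M=1+M_1+M_2+\cdots$, where $M_k:F\to T_k$, is the multiplicative map
given by $w_i\mapsto1+h_i$. The Magnus--Witt theorem \cite[Ch.\ 5]{MKS}
states that $M_k$ restricts to a homomorphism of $\gamma_kF$ onto $L_k$
with kernel $\gamma_{k+1}F$. For $v\in\gamma_2F$ and $w\in F$,
multiplicativity gives
\begin{gather*}
M_2(vw)=M_2v+M_2w,\qquad M_3(vw)=M_3v+M_3w+M_2v\otimes M_1w,\\
M_3((v,w))=[M_2v,M_1w].
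\end{gather*}
In particular, both $M_2$ and $M_3$ are homomorphisms on $\gamma_2F$.

\begin{df}
A {\em marking\/} of $U$ is a sequence of loops $g=(g_1,\dots,g_n)$ with
homology classes $h_1,\dots,h_n$. We denote by $K_g$ the kernel of the
homomorphism $F\to G/\gamma_4G$, $w_i\mapsto g_i$.
\end{df}

This homomorphism is onto, since a nilpotent group is generated by any
set that generates its abelianization. Also
$\gamma_4F\subset K_g\subset\gamma_2F$.

Fix a marking $g$ and write $K=K_g$. For each loop $x$ choose a word
$s(x)\in F$ with the same image in $G/\gamma_4G$, taking $s(g_i)=w_i$.
For each $2$-simplex $\sigma$ define $\rho(\sigma)\in K$ by
\begin{equation}\label{rho}
s(\sigma_{01})\,s(\sigma_{12})=\rho(\sigma)\,s(\sigma_{02}).
\end{equation}
Put $N=(K,F)\gamma_4F\subset K\cap\gamma_3F$. The group $K/N$ is central
in $F/N$, so $\rho$ induces a homomorphism $C_2\to K/N$.

\begin{pr}\label{hopf}
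The group $Z_2$ of $2$-cycles is mapped onto $K/N$.
\end{pr}

\begin{proof}
Write $\rho(Z_2)=K'/N$. Then $K'$ is normal in $F$ and $K/K'$ is central
in $F/K'$. Modulo $K'$ the map $\rho$ factors through $\dd$. Since
$C_1=\dd C_2\oplus\zz g_1\oplus\dots\oplus\zz g_n$, there is a
homomorphism $\beta:C_1\to K/K'$ with $\beta\dd=\rho$ and $\beta(g_i)=1$.
By \eqref{rho}, the map $x\mapsto s(x)\beta(x)^{-1}$ respects the
relations of $G$. The resulting homomorphism $G\to F/K'$ kills
$\gamma_4G$ and sends $g_i$ to $w_i$. So the projection $F\to F/K'$
factors through $G/\gamma_4G=F/K$, and $K'=K$.
\end{proof}

Now apply $M$ to \eqref{rho}. Let $m_k=M_k\circ s$, a $1$-cochain with
values in $T_k$; thus $m_1(x)$ is the homology class of $x$. The terms of
degrees two and three give
\begin{align}
M_2\rho(\sigma)&=(dm_2+m_1\uu m_1)(\sigma),\label{two}\\
M_3\rho(\sigma)+M_2\rho(\sigma)\otimes m_1(\sigma_{02})
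&=(dm_3+m_2\uu m_1+m_1\uu m_2)(\sigma).\label{three}
\end{align}
Since $M_2N=0$, summing \eqref{two} over a cycle $c$ gives
$M_2\rho(c)=\Delta[c]$. By Proposition \ref{hopf} and the formula for
$M_3$ of a commutator,
\begin{equation}\label{images}
M_2K=E,\qquad M_3N=[H_1,E].
\end{equation}
For $r\in R^2$ put $\nu_g(r)=-\langle r,m_2\rangle\in C^1$.

\begin{pr}\label{all}
The map $\nu_g$ is a defining system, and every defining system is
obtained in this way from some marking.
\end{pr}

\begin{proof}
By \eqref{two} and \eqref{images}, the cochain $\nu_g(r)$ has coboundary
$\mu(r)$. It vanishes on $g_1,\dots,g_n$, because $M_2w_i=0$. These two
properties determine it, since a cocycle vanishing on all the $g_i$ is
zero. The cochains in \eqref{norm} also vanish on $g_1,\dots,g_n$. Hence
$\nu_g$ is a defining system, and it does not depend on $s$.

Any other defining system is $\nu=\nu_g+\psi$, where $\psi:R^2\to H^1$
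vanishes on $S$. Being an annihilator, $R^2$ is a direct summand of
$H^1\otimes H^1$. So there are $e_i\in T_2$ with
$\langle\psi(r),h_i\rangle=\langle r,e_i\rangle$ for all $r\in R^2$, and
they lie in $S^\perp=L_2$. Choose $v_i\in\gamma_2F$ with $M_2v_i=e_i$,
and let $g'_i$ be a loop representing the image of $v_iw_i$. Then
$s(g'_i)\in Kv_iw_i$, so $m_2(g'_i)\in e_i+E$ and
$$
\nu(r)(g'_i)=-\langle r,e_i\rangle+\langle\psi(r),h_i\rangle=0 .
$$
Therefore $\nu=\nu_{g'}$.
\end{proof}

Write $\la_g$ for $\la_{\nu_g}$. We say that $w\in\gamma_2F$
{\em matches\/} $z\in H_2$ if
\begin{equation}\label{match}
M_2w=\Delta z\quad\text{and}\quad
\langle pt,M_3w\rangle=-\langle\la_gt,z\rangle\ \text{ for all }t\in\bar Q^3.
\end{equation}

\begin{pr}\label{kernel}
Every element of $K$ matches some class in $H_2$. If $P_3$ is free, then
no other element of $\gamma_2F$ does.
\end{pr}

\begin{proof}
Pair \eqref{three} with $pt\in Q^3$. The second term on the left lies in
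$E\otimes H_1$ and drops out, leaving the equality of cochains
$$
\langle pt,M_3\rho\rangle
=d\langle pt,m_3\rangle-\mu(\nu_g\otimes\id+\id\otimes\nu_g)pt .
$$
By \eqref{images}, $\langle pt,M_3\rangle$ vanishes on $N$. Summing over
a cycle $c$, we find that every element of the coset $\rho(c)$ matches
$[c]$. These cosets cover $K$ by Proposition \ref{hopf}.

Now let $P_3$ be free, and let $w\in\gamma_2F$ match $[c]$. Write
$w=w'v$ with $w'\in\rho(c)$. Then $v$ matches $0$, so $v\in\gamma_3F$ and
$M_3v\in L_3$ is annihilated by $p\bar Q^3$. Proposition \ref{sep} and
\eqref{images} give $M_3v\in M_3N$. As
$\gamma_4F\subset N\subset\gamma_3F$, it follows that $v\in N$ and
$w\in K$.
\end{proof}

\section{Isomorphisms of nilpotent quotients}

Let $U_a$ and $U_b$ be arcwise connected spaces with fundamental groups
$G_a$ and $G_b$. Assume that for each of them
\begin{enumerate}
\item[(i)] $H_1$ is a free Abelian group of finite rank;
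\item[(ii)] $\Delta:H_2\to H_1\otimes H_1$ is injective.
\end{enumerate}
These are conditions (1) and (3) of \cite[\S3]{Ry2}.

Let $f:H_1(U_a)\to H_1(U_b)$ be an isomorphism and $\vphi$ its transpose.
We identify the two groups by $f$ and use the same basis for both spaces.

If $E_a=E_b=E$, the spaces have the same $\bar Q^3$, $p$ and $P_3$.
Moreover, $\Delta$ identifies both groups $H_2$ with $E$, and hence both
groups $H^2$ with $H=\Hom(E,\zz)$. This identification respects cup
products. It is the only one that does, since they span a subgroup of
finite index in the free group $H$. Now $[\la_a]$ and $[\la_b]$ are
cosets of one subgroup of $\Hom(\bar Q^3,H)$. They {\em correspond\/} if
they are equal or, equivalently, if a single map $\bar Q^3\to H$
represents both. The latter is the commutative diagram of
\cite[Theorem 12]{Ry2}, where the group $H$ is left implicit.

\begin{thm}\label{main}
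Under assumptions {\rm(i)} and {\rm(ii)} the following hold.
\begin{enumerate}
\item
An isomorphism $G_a/\gamma_3G_a\to G_b/\gamma_3G_b$ inducing $f$ exists
if and only if $E_a=E_b$. This equality implies
$\Lambda^2\vphi(\bar R^2_b)=\bar R^2_a$, and is equivalent to it when
$P_2^{(a)}$ and $P_2^{(b)}$ are torsion-free.
\item
Assume that such an isomorphism exists and that $P_3$ is free. Then an
isomorphism $G_a/\gamma_4G_a\to G_b/\gamma_4G_b$ inducing $f$ exists if
and only if $[\la_a]$ and $[\la_b]$ correspond.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k=3$ or $4$. A marking $g$ identifies $G/\gamma_kG$ with
$F/K_g\gamma_kF$. So $f$ extends to these quotients if there are markings
$g$ of $U_a$ and $g'$ of $U_b$ with
$$
K_g\gamma_kF=K_{g'}\gamma_kF .
$$
Conversely, an extension yields such markings: take any $g$, and let the
loop $g'_i$ represent the image of $g_i$.

(1) By \eqref{images}, $K_g\gamma_3F=\{w\in\gamma_2F\mid M_2w\in E\}$ for
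every marking. This proves the first claim. The second holds because
$\bar R^2$ is the annihilator of $E\subset L_2$, and $E$ is the
annihilator of $\bar R^2$ when $L_2/E$ is torsion-free.

(2) If $\la_g=\la_{g'}$, then $K_g=K_{g'}$ by Proposition \ref{kernel}.
Conversely, let $K_g=K_{g'}$ and $z\in H_2$. By \eqref{images}, some
$w\in K_g$ has $M_2w=\Delta z$. For either marking $w$ matches some
class, and by (ii) this class is $z$. So \eqref{match} gives
$\langle\la_gt,z\rangle=\langle\la_{g'}t,z\rangle$ for all $t$, and
$\la_g=\la_{g'}$.

Thus $f$ extends if and only if $\la_g=\la_{g'}$ for some markings. By
Proposition \ref{all}, this says exactly that $[\la_a]$ and $[\la_b]$
have a common representative.
\end{proof}

\begin{rem}
If the cup product $H^1\otimes H^1\to H^2$ is onto, as it is for
complements of complex hyperplane arrangements \cite{OT}, then $\Delta$
splits and $P_2$ is free. Condition (ii) is weaker than this
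\cite[\S2.3]{PS1}, and in general the condition on $\bar R^2$ cannot
replace $E_a=E_b$ in either part of the theorem.

To see this, for $k=1,2$ take the $2$-complex with generators
$w_1,\dots,w_4$ and relators
$$
(w_i,w_j)\quad(i\le2<j),\qquad (w_1,w_2)(w_4,w_3),\qquad (w_1,w_2)^k .
$$
Its six $2$-cells form a basis of $H_2$, and $\Delta$ sends each to the
corresponding sum of Lie brackets. So conditions (1)--(3) of \cite{Ry2}
hold, $P_2=\zz/k$, and $\bar R^2$ and $\bar Q^3$ vanish. The group $P_2$
is generated by $[h_1,h_2]\equiv[h_3,h_4]$. By the Jacobi identity, the
first expression commutes with $h_3,h_4$ and the second with $h_1,h_2$
modulo $[H_1,E]$, so $P_3=0$. Yet $G/\gamma_3G$ and $G/\gamma_4G$ are
Abelian only for $k=1$, since $\gamma_2G/\gamma_3G\cong P_2$ by
\eqref{images}.
\end{rem}

\end{document}
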